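\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\begin{document}
\title[Weak uniqueness for anisotropic L\'evy noise]{Weak uniqueness for SDEs
driven by anisotropic L\'evy processes: the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

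\begin{abstract}
We consider SDEs driven by a L\'evy process whose order varies between $\alpha$
and $\beta$ with the direction and the scale. The L\'evy measure may be singular
and asymmetric. We prove weak well-posedness for every non-degenerate matrix
coefficient with H\"older exponent $\eta>1-\alpha/\beta$. For each
$\eta<1-\alpha/\beta$ we show that uniqueness can fail, even if the noise has
independent symmetric stable coordinates. The positive result follows from a
uniqueness criterion for general L\'evy-type operators.
\end{abstract}
\maketitle

\section{Introduction and main result}

This paper determines how much regularity a L\'evy-driven equation needs for
weak uniqueness when its noise has no single order. The equation is
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_{t-})\,\dd Z_t,\qquad X_0=x\in\R^d.
\end{equation}
Here $Z$ is a L\'evy process in $\R^{d'}$ with Gaussian covariance $Q$ and
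L\'evy measure $\Pi$, and $\sigma$ is a $d\times d'$ matrix. For any L\'evy
process $L$ we write $\psi_L$ for its exponent, so that
$\E e^{i\xi\cdot L_s}=e^{-s\psi_L(\xi)}$.

Noise of a single order is well understood. Stroock \cite{St} treated a
non-degenerate Gaussian part, and Bass and Chen \cite{BC} treated independent
stable coordinates with a common index. In both cases a continuous
non-degenerate coefficient suffices. General stable-like noise is studied in
\cite{CZ,CZZ}, and orders that depend on the point but not on the direction in
\cite{Ba,KKS}. Much less is known when the coordinates of $Z$ are independent
stable processes with \emph{different} indices, the smallest being $\alpha$ and
the largest $\beta$. An arbitrarily small rotation of $\sigma$ then sends noise
of order $\beta$ into a direction in which the frozen equation smooths only to
order $\alpha$. Chaker \cite{Ch} proved uniqueness for diagonal $\sigma$, where
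this cannot happen. For a general matrix, the best result we know is that of
Kulczycki, Kulik and Ryznar \cite{KKR}. For noise with independent coordinates,
their parametrix construction gives uniqueness if $\sigma$ has H\"older exponent
\[
\eta>\beta/\alpha-1
\]
in space and exponent greater than $1/\alpha-1/\beta$ in time. When
$\beta\ge2\alpha$, no H\"older exponent meets this condition. We show that the
true threshold is $1-\alpha/\beta$, and that neither independence of the
coordinates nor regularity in time is needed.

\medskip
Our assumption on the noise is the following.

\smallskip\noindent
{\bf (H$^{\alpha,\beta}$)} There are $0<\alpha\le\beta\le2$ and $\kappa>0$ such
that for all $\xi\in\R^{d'}$ and $r\in(0,1]$,
\begin{gather}
\langle Q\xi,\xi\rangle+\int_{|z|\le r}\langle\xi,z\rangle^2\,\Pi(\dd z)
 \ge\kappa r^{2-\alpha}|\xi|^2,\label{lower}\\
|\psi_Z(\xi)|\le\kappa^{-1}(1+|\xi|^\beta).\label{upper}
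\end{gather}
Condition \eqref{lower} is a non-degeneracy condition of the type used by Picard
\cite{Pi}. Every L\'evy process satisfies \eqref{upper} with $\beta=2$.

\begin{theorem}\label{main}
Assume {\bf (H$^{\alpha,\beta}$)}. Let $b$ and $\sigma$ be bounded Borel
functions with $\sigma\sigma^\top\ge cI$ for some $c>0$. Suppose that for all
$t,x,x'$,
\[
|\sigma(t,x)-\sigma(t,x')|\le C|x-x'|^\eta,\qquad
|b(t,x)-b(t,x')|\le C|x-x'|^\gamma,
\]
where $\eta,\gamma\in(0,1]$ satisfy
\begin{equation}\label{balance}
\eta>1-\frac\alpha\beta,\qquad\gamma>1-\alpha.
\end{equation}
Then for every $x$, equation \eqref{SDE} has a weak solution, and its law is
unique.
\end{theorem}

The bound on $\gamma$ cannot be lowered, by the example of Tanaka, Tsuchiya and
Watanabe \cite{TTW}. Neither can the bound on $\eta$.

\begin{theorem}\label{sharp}
Let $0<\alpha<\beta\le2$ and $0<\eta<1-\alpha/\beta$. There are a dimension $d$,
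a process $Z$ in $\R^d$ with independent symmetric stable coordinates of indices
$\alpha$ and $\beta$, and a bounded $\eta$-H\"older function
$\sigma:\R^d\to\R^{d\times d}$ with $\det\sigma\equiv1$, such that
\[
\dd X_t=\sigma(X_{t-})\,\dd Z_t,\qquad X_0=0,
\]
has two weak solutions with different laws.
\end{theorem}

We deduce Theorem \ref{main} from a result on arbitrary L\'evy-type operators
\begin{equation}\label{A}
\begin{split}
A_tf(x):={}&\ell(t,x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(a(t,x)\nabla^2f(x)\big)\\
&+\int\big[f(x+z)-f(x)-z\cdot\nabla f(x)\one_{|z|\le1}\big]\nu(t,x,\dd z).
\end{split}
\end{equation}
Throughout, $(\ell,a,\nu)(t,x)$ is a Borel family of L\'evy triplets with
\begin{equation}\label{bounded}
\sup_{t,x}\Big(|\ell(t,x)|+|a(t,x)|+\int(1\wedge|z|^2)\,\nu(t,x,\dd z)\Big)<\infty,
\end{equation}
and $L^{t,x}$ is a L\'evy process with the triplet frozen at $(t,x)$.

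\begin{theorem}\label{general}
Suppose there are a non-increasing function $h:(0,1]\to(0,\infty)$ and constants
$K,\delta>0$ such that the following hold for all $t\ge0$ and $r\in(0,1]$.
\begin{enumerate}
\item[{\bf (E)}] For all $x,\xi\in\R^d$,
\[
\langle a(t,x)\xi,\xi\rangle+\int_{|z|\le r}\langle\xi,z\rangle^2\,\nu(t,x,\dd z)
\ge r^2h(r)|\xi|^2.
\]
\item[{\bf (C)}] Whenever $|x-x'|\le r$, there is a L\'evy process $(L,L')$ in
$\R^{2d}$ whose components have the laws of $L^{t,x}$ and $L^{t,x'}$ and satisfy
\[
\sup_{|\xi|\le1/r}|\psi_{L-L'}(\xi)|\le Kr^\delta h(r).
\]
\end{enumerate}
Then for every initial law, the martingale problem for $(A_t)$ has at most one
solution.
\end{theorem}

In words, uniqueness holds as soon as the noise spreads a point over distance
$r$ faster, by a power of $r$, than it pulls apart two well-coupled points at
distance $r$. Here are two examples.

\begin{example}
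Let $Z$ have independent symmetric stable coordinates with indices
$\alpha_i\in(0,2]$. Then {\bf (H$^{\alpha,\beta}$)} holds with
$\alpha=\min_i\alpha_i$ and $\beta=\max_i\alpha_i$. For the indices $1/2$ and
$3/2$, Theorem \ref{main} asks for $\eta>2/3$. Since $\sigma$ may be
rectangular, the theorem also covers
$\dd X_t=\sigma_0(X_t)\dd B_t+\dd Z'_t$, where $B$ is a Brownian motion and $Z'$
is an independent non-degenerate $\alpha$-stable process. This equation is
weakly well posed for every bounded $\sigma_0\in C^\eta$ with $\eta>1-\alpha/2$,
however degenerate $\sigma_0$ is.
\end{example}

\begin{example}
Let $Z$ be symmetric with $Q=0$ and satisfy {\bf (H$^{\alpha,\beta}$)}. Take
$\ell=0$, $a=0$ and $\nu(t,x,\dd z)=j(t,x,z)\Pi(\dd z)$. Suppose $j$ is even in
$z$, lies between two positive constants, and is uniformly $\eta$-H\"older in
$x$. Let the two frozen processes jump together with intensity
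$(j(t,x,z)\wedge j(t,x',z))\Pi(\dd z)$. Then
$|\psi_{L-L'}|\le C|x-x'|^\eta\psi_Z$, so Theorem \ref{general} applies if
$\eta>\beta-\alpha$.
\end{example}

\begin{remark}
(1) We do not decide the borderline case $\eta=1-\alpha/\beta$, nor the smallest
dimension in which Theorem \ref{sharp} holds.

(2) One cannot replace \eqref{lower} by the bound
$\operatorname{Re}\psi_Z(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1$. If $S$ is a real
symmetric $\beta$-stable process with $\beta<2$, then by scaling $Z=(S,[S])$
satisfies this bound with $\alpha=\beta/2$. Near the origin take
$\sigma(x)=\left(\begin{smallmatrix}1&0\\2x_1&1\end{smallmatrix}\right)$ and
$b(x)=(0,|x_2-x_1^2|^\gamma)$. The function $y=x_2-x_1^2$ of the solution then
obeys $\dot y=|y|^\gamma$ for small times, and uniqueness fails for every
$\gamma\in(0,1)$.
\end{remark}

The idea of weighing ellipticity against mismatch comes from Zhao's work \cite{Zh} on additive
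supercritical stable noise with a $C^{1-\alpha}$ drift. Zhao does not construct
classical solutions of the resolvent equation. He compares the extremal
solutions of the martingale problem by doubling the variables twice. The first
pass is an Ishii--Lions estimate \cite{IL,BCI}. For two points at distance $r$,
jumps shorter than $r$ produce a favourable term of order $r^{-\alpha}$, which
absorbs the mismatch of the drift. All other jumps act on both points together
and have a good sign. This gives a modulus of continuity for the pair. In the
second pass the favourable term is discarded, and the modulus forces the
mismatch to vanish.

Such an argument sees only the mismatch of the noise at two points, and not its
size. This is what makes it suitable for \eqref{SDE}. Two solutions at distance
$r$ with the same noise separate at rate $r^{-\beta(1-\eta)}+r^{\gamma-1}$, and
\eqref{balance} says that this is small compared with $r^{-\alpha}$. In the
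supremum norm, however, the first pass gives at best a Lipschitz modulus, which
cannot beat a rate above $r^{-1}$. Our argument, which also has two passes, works on the forward
equation, in mean square. The doubled quantity is $|u(x)-v(y)|^2$, where $u$ is
the density of the difference of two solutions with respect to their sum, and
$v$ is the same ratio after smoothing at scale $r$. The use of ratios of
solutions is classical for Fokker--Planck equations \cite{BKRS}, and Lemma
\ref{mismatch} is a commutator estimate in the spirit of \cite{CET}. Measuring
the regularity of a L\'evy kernel through couplings goes back to Kolokoltsov
\cite{Ko} and to Guillen, Mou and \'Swi\k{e}ch \cite{GMS}.

\medskip
Pathwise uniqueness is a different question. For additive L\'evy noise and
H\"older drift it is studied in \cite{Pr,CSZ}, and \cite{CSZ} includes
coordinates of different indices. Weak uniqueness for degenerate stable-driven
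chains is treated in \cite{MM}. The generalized couplings of \cite{KS,BM} give
another route to weak uniqueness that avoids Kolmogorov equations, based on
Girsanov's theorem for Gaussian noise.

\medskip
Below, $C_b^\infty$ is the space of smooth functions that are bounded together
with all their derivatives. The constants $C,c$ may change from line to line.
They never depend on $r$ or on the points under consideration.

\section{Some definitions}

Let $X$ denote the coordinate process on the Skorokhod space $D(\R_+;\R^d)$.

\begin{definition}
A probability measure $\PP$ on $D(\R_+;\R^d)$ solves the \emph{martingale
problem} for $(A_t)$ if $f(X_t)-\int_0^tA_sf(X_s)\dd s$ is a $\PP$-martingale
for every $f\in C_b^\infty$.
\end{definition}

To \eqref{SDE} we attach the operator \eqref{A} whose frozen processes are
\begin{equation}\label{frozen}
L^{t,x}_s=b(t,x)s+\sigma(t,x)Z_s.
\end{equation}
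It satisfies \eqref{bounded} when $b$ and $\sigma$ are bounded. The solutions of
its martingale problem are exactly the laws of the weak solutions of \eqref{SDE};
see \cite[Theorems II.2.42 and III.2.26]{JS}.

\begin{definition}
A Borel family $(\mu_t)_{t\ge t_0}$ of probability measures on $\R^d$ solves the
\emph{forward equation} if
\begin{equation}\label{forward}
\mu_t(f)=\mu_{t_0}(f)+\int_{t_0}^t\mu_s(A_sf)\,\dd s,
\qquad t\ge t_0,\ f\in C_b^\infty.
\end{equation}
\end{definition}

The next three lemmas are standard. The first is the argument of
\cite[Theorem 4.4.2]{EK}.

\begin{lemma}\label{reduction}
Suppose that for every $t_0\ge0$, solutions of \eqref{forward} are determined by
$\mu_{t_0}$. Then solutions of the martingale problem are determined by their
initial law.
\end{lemma}

\begin{proof}
Suppose two solutions $\PP,\PP'$ give the same law to $(X_{t_1},\dots,X_{t_n})$,
where $0=t_1<\dots<t_n$. Let $\Phi\ge0$ be a bounded function of this vector with
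mean one. For $t\ge t_n$, the laws of $X_t$ under $\Phi\PP$ and $\Phi\PP'$ solve
the forward equation, and they agree at time $t_n$. Hence they agree at every
$t_{n+1}>t_n$. By induction, all finite-dimensional distributions coincide.
\end{proof}

\begin{lemma}\label{compact}
Let $b,\sigma$ be bounded, Borel, and continuous in $x$. Suppose that
$(b_n,\sigma_n)$ are uniformly bounded and converge uniformly to $(b,\sigma)$,
and that $x_n\to x$. Let $\PP_n$ be the law of a weak solution of \eqref{SDE}
with data $(b_n,\sigma_n,x_n)$. Then $(\PP_n)$ is tight, and each limit point is
the law of a weak solution with data $(b,\sigma,x)$.
\end{lemma}

\begin{proof}
The coefficients are uniformly bounded, so Aldous' criterion gives tightness.
For $f\in C_b^\infty$, the corresponding generators satisfy $A^n_tf\to A_tf$
uniformly, and $A_tf$ is bounded and continuous in $x$. Thus
$\int_s^tA_\tau f(X_\tau)\dd\tau$ is a bounded continuous function on
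$D(\R_+;\R^d)$. The martingale identity therefore passes to the limit at all
times outside a countable set. By right continuity it holds at all times.
\end{proof}

\begin{lemma}\label{levy}
Let $D$ be a L\'evy process in $\R^d$, let $r>0$, and set
$\Lambda:=\sup_{|\xi|\le1/r}|\psi_D(\xi)|$.
\begin{enumerate}[(i)]
\item For $R\ge1$ we have $\sup_{|\xi|\le R/r}|\psi_D(\xi)|\le4R^2\Lambda$.
\item If $W\in C^2(\R^d)$ and $|\nabla^jW|\le r^{-j}$ for $j=0,1,2$, then
\[
|\E W(D_s)-W(0)|+\E|W(D_s)-W(0)|^2\le C_d\,s\Lambda,\qquad s>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $|\psi_D|^{1/2}$ is subadditive. For (ii) we may take
$r=1$. If $|\xi|\le1$, then $|1-\E e^{i\xi\cdot D_s}|\le s\Lambda$. Averaging the
real part over the unit ball gives $\E(1\wedge|D_s|^2)\le Cs\Lambda$. The
imaginary part gives $|\E\sin D_s^i|\le s\Lambda$ for each coordinate. It remains
to note that both $|W(z)-W(0)|^2$ and
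$|W(z)-W(0)-\sum_i\partial_iW(0)\sin z_i|$ are at most $C(1\wedge|z|^2)$.
\end{proof}

\section{Well-posedness of the martingale problem}

In this section we prove Theorems \ref{general} and \ref{main}. Assume
{\bf (E)} and {\bf (C)}. After decreasing $\delta$ we may suppose $\delta\le1$,
and we put
\[
\eps:=\delta/9.
\]
By monotonicity, {\bf (E)} and \eqref{bounded},
\begin{equation}\label{h}
h(1)\le h(r)\le Cr^{-2},\qquad r\in(0,1].
\end{equation}
Let $k(y):=c_d\exp(-\sqrt{1+|y|^2})$ be normalized to have integral one, and set
$k_r(y):=r^{-d}k(y/r)$. For $r\in(0,1]$ we have
\begin{gather}
|\nabla^jk_r(y+z)|\le C_jr^{-j}k_r(y)\qquad\text{if }|z|\le2r,\ j\ge0,\label{k1}\\
\int_{|y|>r^{-\eps}/2}(1+|y|)k(y)\,\dd y\le Cr^{12}.\label{k2}
\end{gather}

Fix two solutions $(\mu^\pm_t)_{t\ge0}$ of the forward equation with
$\mu_0^+=\mu_0^-$. Write
\[
\mu_t:=\tfrac12(\mu_t^++\mu_t^-),\qquad \tfrac12(\mu_t^+-\mu_t^-)=u_t\,\mu_t,
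\]
where $u_t(x)$ is jointly Borel and $|u_t|\le1$. The objects defined next depend
on $t$ and $r$, which we often omit from the notation. Let
\[
\pi(\dd x,\dd y):=k_r(x-y)\,\mu(\dd x)\,\dd y,\qquad
m(y):=\int k_r(x-y)\,\mu(\dd x)>0.
\]
Thus $\pi$ is a probability measure whose second marginal has density $m$. Set
\begin{gather*}
v(y):=\frac1{m(y)}\int k_r(x-y)u(x)\,\mu(\dd x),\qquad
\Theta(x,y):=v(y)-u(x),\\
V(y):=\frac1{m(y)}\int k_r(x-y)\Theta(x,y)^2\,\mu(\dd x).
\end{gather*}
Under $\pi$, the functions $v$ and $V$ are the conditional mean and variance of
$u(x)$ given $y$. In particular $|\Theta|\le2$, $V\le4$, and for every bounded
Borel function $\phi$,
\begin{equation}\label{orth}
\int\Theta(x,y)\phi(y)\,\dd\pi=0,\qquad
\int\big(V(y)-\Theta(x,y)^2\big)\phi(y)\,\dd\pi=0.
\end{equation}
We shall work with the quantities
\begin{gather*}
I_t(r):=\int v^2m\,\dd y,\qquad
e_t(r):=\int\Theta^2\,\dd\pi,\qquad
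g_t(r):=r^2\int|\nabla v|^2m\,\dd y,\\
J_t(r):=\iint\Theta(x,y)^2\,A_t[k_r(\cdot-y)](x)\,\dd y\,\mu(\dd x),\\
\cD_t(r):=\iint\Gamma(x',y)\,m(y)k_r(y-x')\,\dd x'\dd y,
\end{gather*}
where
\[
\Gamma(x',y):=\langle a(t,x')\nabla v(y),\nabla v(y)\rangle
+\int_{|z|\le r}|v(y+z)-v(y)|^2\,\nu(t,x',\dd z).
\]
The integral defining $J_t$ converges absolutely. Indeed, Taylor's formula and
\eqref{bounded} give
\begin{equation}\label{L1}
\sup_{t,x}\int\big|A_t[k_r(\cdot-y)](x)\big|\,\dd y\le C\|k_r\|_{W^{2,1}}.
\end{equation}

\begin{lemma}\label{smooth}
We have $|\nabla^jv|\le C_jr^{-j}$ for all $j\ge0$. There is a constant $M\ge12$,
depending only on $d$, such that
\[
|v(y+z)-v(y)|^2\le MV(y)\qquad\text{if }|z|\le2r.
\]
\end{lemma}

\begin{proof}
By \eqref{k1}, $|\nabla^jm|+|\nabla^j(mv)|\le C_jr^{-j}m$. The first claim follows
from the quotient rule. By Jensen's inequality,
\[
|v(y+z)-v(y)|^2\le\frac1{m(y+z)}\int k_r(x-y-z)\,|u(x)-v(y)|^2\,\mu(\dd x).
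\]
For $|z|\le2r$, \eqref{k1} gives $k_r(x-y-z)\le Ck_r(x-y)$ and
$m(y+z)\ge m(y)/C$. This proves the second claim.
\end{proof}

The next lemma describes the dependence on time and on scale.

\begin{lemma}\label{derivatives}
For $T>0$ and $r\in(0,1]$,
\begin{equation}\label{dt}
I_T(r)=-\int_0^TJ_t(r)\,\dd t.
\end{equation}
The functions $r\mapsto e_t(r)$ are locally Lipschitz on $(0,1]$, uniformly in
$t$, and for almost every $r$,
\begin{equation}\label{dr}
r\,\partial_re_t(r)\le r^\eps e_t(r)+r^{-3\eps}g_t(r)+Cr^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $p:=mv=k_r*(u\mu)$, so that $v^2m=p^2/m$. For fixed $y$, the functions $m$
and $p$ are Lipschitz in $t$ by \eqref{forward}. They are $C^1$ in $r$, and $m>0$.
If $\partial$ denotes either derivative, then
\[
\partial(p^2/m)=2v\,\partial p-v^2\,\partial m.
\]
Since $2vu-v^2=u^2-\Theta^2$, for almost every $t$ we get
\[
\partial_t(p^2/m)(y)=\int\big(u(x)^2-\Theta(x,y)^2\big)A_t[k_r(\cdot-y)](x)\,\mu(\dd x).
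\]
Integrate in $t$ and $y$, which is allowed by \eqref{L1}. The term with $u^2$
drops out because $\int A_t[k_r(\cdot-y)](x)\dd y=A_t1=0$. As $p=0$ at time zero,
we obtain \eqref{dt}.

Next, $e_t(r)=\int u^2\dd\mu-I_t(r)$. We repeat the computation with $\partial_r$,
using $\int\partial_rk_r=0$ and $\|\partial_rk_r\|_{L^1}\le C/r$. This shows that
$e_t$ is locally Lipschitz, uniformly in $t$, with
\[
\partial_re_t(r)=\iint\Theta(x,y)^2\,\partial_rk_r(y-x)\,\dd y\,\mu(\dd x).
\]
Since $r\partial_rk_r(z)=-\operatorname{div}(zk_r(z))$, integration by parts gives
\[
r\,\partial_re_t(r)=2\int\Theta(x,y)\,(y-x)\cdot\nabla v(y)\,\dd\pi.
\]
The region $|y-x|>r^{1-\eps}$ contributes at most $Cr^{10}$, by Lemma
\ref{smooth} and \eqref{k2}. On its complement,
\[
2|\Theta|\,|y-x|\,|\nabla v|\le r^\eps\Theta^2+r^{-3\eps}r^2|\nabla v|^2.
\]
This proves \eqref{dr}.
\end{proof}

The following estimate is the main step. It shows that the noise has a
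favourable sign, up to an error governed by the mismatch in {\bf (C)}.

\begin{lemma}\label{mismatch}
For all $t\ge0$ and $r\in(0,1]$,
\[
J_t(r)\ge\tfrac12\cD_t(r)-Cr^{6\eps}h(r)\,e_t(r)-Cr^{10}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $r$, and put $F_x(y):=\Theta(x,y)^2$. The inner integral in $J_t$
equals $A_t(k_r*F_x)(x)$. This is the generator of $L^{t,x}$ applied to $k_r*F_x$
at the point $x$. The functions $k_r*F_x$ are bounded in $C_b^2$, uniformly in
$x$. Dynkin's formula and dominated convergence therefore give
\begin{equation}\label{Js}
J_t(r)=\lim_{s\downarrow0}\frac{J^s}s,\qquad
J^s:=\int\E\big[F_x(y+L_s^{t,x})-F_x(y)\big]\,\dd\pi.
\end{equation}
We insert a third variable $x'$. With $\cK(y):=k_r(x-y)k_r(y-x')$,
\begin{equation}\label{three}
\begin{split}
J^s&=\iint J^s(x,x')\,\dd x'\mu(\dd x),\\
J^s(x,x')&:=\int\cK(y)\,\E\big[F_x(y+L_s^{t,x})-F_x(y)\big]\dd y.
\end{split}
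\end{equation}

\smallskip\noindent\emph{Step 1: coupling.}
Fix $x$ and $x'$. If $|x-x'|\le r^{1-\eps}$, let $(L,L')$ be the coupling given by
{\bf (C)} at scale $r^{1-\eps}$. By Lemma \ref{levy}(i), the monotonicity of $h$,
and $\delta=9\eps\le1$,
\[
\sup_{|\xi|\le1/r}|\psi_{L-L'}(\xi)|
\le4r^{-2\eps}Kr^{(1-\eps)\delta}h(r^{1-\eps})\le4Kr^{6\eps}h(r).
\]
If $|x-x'|>r^{1-\eps}$, take $L$ and $L'$ independent. The same supremum is then
at most $Cr^{-2}$, by \eqref{bounded}. In both cases it is at most
\[
\Lambda(x,x'):=4Kr^{6\eps}h(r)+Cr^{-2}\one_{|x-x'|>r^{1-\eps}}.
\]

Fix $\chi\in C_c^\infty(\R^d)$ with $\one_{|z|\le1}\le\chi(z)\le\one_{|z|\le2}$.
For each $y$ define the random variables
\[
D:=L_s-L'_s,\qquad
W:=\chi(D/r)\,\frac{\cK(y-D)}{\cK(y)}\ge0,\qquad
G:=v(y+L'_s)-v(y).
\]
As a function of $D$, the weight $W$ equals one at the origin. By \eqref{k1}, its
derivatives of order $j\le2$ are bounded by $Cr^{-j}$, uniformly in $x,x',y$.
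Lemma \ref{levy}(ii) yields
\begin{equation}\label{W}
|\E W-1|+\E(W-1)^2\le Cs\Lambda(x,x').
\end{equation}
Substituting $y-D$ for $y$ and using $F_x\ge0$, we find
\[
\int\cK(y)F_x(y+L_s)\,\dd y=\int\cK(y-D)F_x(y+L'_s)\,\dd y
\ge\int\cK(y)\,W(\Theta+G)^2\,\dd y.
\]
Consequently
\begin{equation}\label{split}
J^s(x,x')\ge\int\cK(y)\,\E\big[(W-1)\Theta^2+W(2\Theta G+G^2)\big]\dd y.
\end{equation}

\smallskip\noindent\emph{Step 2: a pointwise inequality.}
Let $\Omega_0:=\{G^2\le MV(y)\}$. On $\Omega_0$, Young's inequality gives
\begin{align*}
W(2\Theta G+G^2)&=2\Theta G+G^2+(W-1)(2\Theta+G)G\\
&\ge2\Theta G+\tfrac12G^2-(W-1)^2(4\Theta^2+MV).
\end{align*}
On $\Omega_0^c$ we have
$2\Theta G+G^2\ge\frac12G^2-2\Theta^2\ge6V-2\Theta^2$, because $M\ge12$. Since
$W\ge0$ and $|W-1|\le\frac12+\frac12(W-1)^2$, it follows that on $\Omega_0^c$
\[
W(2\Theta G+G^2)\ge3(V-\Theta^2)-(W-1)^2(3V+\Theta^2).
\]
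Insert these two bounds into \eqref{split} and apply \eqref{W}. We obtain
\begin{equation}\label{pointwise}
\begin{split}
J^s(x,x')\ge\int\cK(y)\Big\{&\tfrac12\E[G^2\one_{\Omega_0}]
+2\Theta\,\E[G\one_{\Omega_0}]+3(V-\Theta^2)\PP(\Omega_0^c)\\
&-Cs\Lambda(x,x')(\Theta^2+V)\Big\}\dd y.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 3: integration.}
The quantities $\E[G^2\one_{\Omega_0}]$, $\E[G\one_{\Omega_0}]$ and
$\PP(\Omega_0^c)$ involve only the law of $L_s^{t,x'}$. They are bounded Borel
functions of $(x',y)$ and do not depend on $x$. In particular, the coupling no
longer appears in \eqref{pointwise}, so it need not be chosen measurably.

Integrate \eqref{pointwise} against $\dd x'\mu(\dd x)$. The second and third terms
vanish by \eqref{orth}. Under the probability measure
$\pi(\dd x,\dd y)k_r(y-x')\dd x'$, the set $\{|x-x'|>r^{1-\eps}\}$ has measure at
most $Cr^{12}$, by \eqref{k2}. Moreover $\int(\Theta^2+V)\dd\pi=2e_t(r)$. Finally,
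Lemma \ref{smooth} gives $\one_{\Omega_0}\ge\chi(L'_s/r)$. Hence
\begin{align*}
\frac{J^s}s\ge{}&\frac12\iint\frac1s\E\big[G^2\chi(L'_s/r)\big]\,m(y)k_r(y-x')\,\dd x'\dd y\\
&-Cr^{6\eps}h(r)e_t(r)-Cr^{10}.
\end{align*}
The function $z\mapsto|v(y+z)-v(y)|^2\chi(z/r)$ belongs to $C_c^\infty$ and
vanishes to second order at zero. As $s\downarrow0$, the quotient
$s^{-1}\E[G^2\chi(L_s'/r)]$ therefore converges to
\[
\langle a(t,x')\nabla v(y),\nabla v(y)\rangle
+\int|v(y+z)-v(y)|^2\chi(z/r)\,\nu(t,x',\dd z)\ge\Gamma(x',y).
\]
Fatou's lemma and \eqref{Js} finish the proof.
\end{proof}

We now use {\bf (E)} to bound the favourable term from below.

\begin{lemma}\label{elliptic}
There is $r_0\in(0,1]$ such that for all $t\ge0$ and $r\le r_0$,
\[
r^{2\eps}h(r)\,g_t(r)\le C\cD_t(r)+Cr^{10}.
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge6/\eps$, and choose $r_0$ with $Nr_0^\eps\le1$. Every
$\phi\in C^{N+1}([0,N])$ satisfies
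\[
|\phi'(0)|\le C_N\Big(\sum_{j=0}^{N-1}|\phi(j+1)-\phi(j)|+\sup|\phi^{(N+1)}|\Big).
\]
For polynomials of degree at most $N$ this holds because the sum is a norm
modulo constants. The general case follows by subtracting the Taylor polynomial
at zero.

Apply this inequality to $\phi(s)=v(y+sz)$ with $|z|\le r^{1+\eps}$. By Lemma
\ref{smooth},
\[
\sup|\phi^{(N+1)}|^2\le C(|z|/r)^{2N+2}\le Cr^{2N\eps-2}|z|^2\le Cr^{10}|z|^2.
\]
Fix $x'$ and let $\omega(y):=m(y)k_r(y-x')$. For $j\le N$ we have $|jz|\le r$, so
$\omega(y-jz)\le C\omega(y)$ by \eqref{k1}. Integrating against $\omega$ and
translating each term of the sum, we get
\[
\int\langle\nabla v(y),z\rangle^2\omega(y)\,\dd y
\le C\int\big(|v(y+z)-v(y)|^2+r^{10}|z|^2\big)\omega(y)\,\dd y.
\]
Integrate this against $\nu(t,x',\dd z)$ over $|z|\le r^{1+\eps}$, and add
$\int\langle a(t,x')\nabla v,\nabla v\rangle\omega\,\dd y$. Condition {\bf (E)} at
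scale $r^{1+\eps}$ and \eqref{bounded} give
\[
r^{2+2\eps}h(r^{1+\eps})\int|\nabla v|^2\omega\,\dd y
\le C\int\big(\Gamma(x',y)+r^{10}\big)\omega(y)\,\dd y.
\]
It remains to integrate in $x'$ and to use $h(r^{1+\eps})\ge h(r)$.
\end{proof}

We can now compare the two solutions.

\begin{lemma}\label{comparison}
Under {\bf (E)} and {\bf (C)}, we have $\mu_T^+=\mu_T^-$ for every $T>0$.
\end{lemma}

\begin{proof}
Let $e(r)$, $g(r)$ and $\cD(r)$ be the integrals of $e_t(r)$, $g_t(r)$ and
$\cD_t(r)$ over $t\in[0,T]$. Constants may now depend on $T$. By \eqref{dt} and
Lemma \ref{mismatch},
\begin{equation}\label{energy}
I_T(r)+\tfrac12\cD(r)\le Cr^{6\eps}h(r)e(r)+Cr^{10}.
\end{equation}
Both terms on the left are non-negative. We use this inequality twice.

\medskip\noindent
{\bf Claim:} $e(r)\le Cr^8$ for all $r\le r_0$.
\medskip

We first check that $e(r)\to0$ as $r\downarrow0$. A conditional mean minimizes
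the mean square error, so for every bounded continuous $\phi$,
\[
\limsup_{r\downarrow0}e_t(r)\le\lim_{r\downarrow0}\int|\phi(y)-u_t(x)|^2\,\dd\pi
=\|\phi-u_t\|^2_{L^2(\mu_t)}.
\]
Such functions are dense in $L^2(\mu_t)$, so $e_t(r)\to0$ for each $t$. Dominated
convergence gives $e(r)\to0$.

Now drop $I_T$ from \eqref{energy}. Lemma \ref{elliptic}, \eqref{h} and
$\eps\le1/9$ give
\[
g(r)\le Cr^{4\eps}e(r)+Cr^9,\qquad r\le r_0.
\]
Substituting this into the time integral of \eqref{dr}, we obtain
\[
e'(r)\le Cr^{\eps-1}e(r)+Cr^7\qquad\text{for almost every }r\le r_0.
\]
The function $r^{\eps-1}$ is integrable at zero. Gronwall's lemma therefore gives
$e(r)\le C(e(r_1)+r^8)$ for $0<r_1<r\le r_0$, with $C$ independent of $r_1$.
Letting $r_1\downarrow0$ proves the claim.

\medskip
Return to \eqref{energy}, and this time drop $\cD$. The claim and \eqref{h} give
$I_T(r)\le Cr^6$. Hence, with $v$ and $m$ taken at time $T$,
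\[
\|k_r*(\mu_T^+-\mu_T^-)\|_{L^1}=2\int|v|\,m\,\dd y\le2I_T(r)^{1/2}\longrightarrow0
\qquad(r\downarrow0).
\]
Since $k_r*\mu_T^\pm\to\mu_T^\pm$ weakly, we conclude that $\mu_T^+=\mu_T^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The hypotheses are invariant under time shifts, so Lemma \ref{comparison} holds
for any starting time. Apply Lemma \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Mollify $b$ and $\sigma$ in $x$. The resulting coefficients are Lipschitz in $x$
and converge uniformly, so Lemma \ref{compact} gives a weak solution.

For uniqueness we verify {\bf (E)} and {\bf (C)} for the processes
\eqref{frozen}. Let $R\ge1$ bound the operator norm of $\sigma$. Here
$a=\sigma Q\sigma^\top$, and $\nu$ is the image of $\Pi$ under $z\mapsto\sigma z$,
restricted to $\R^d\setminus\{0\}$. By \eqref{lower}, the left side of {\bf (E)}
is at least
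\[
\langle Q\sigma^\top\xi,\sigma^\top\xi\rangle
+\int_{|z|\le r/R}\langle\sigma^\top\xi,z\rangle^2\,\Pi(\dd z)
\ge\kappa(r/R)^{2-\alpha}|\sigma^\top\xi|^2.
\]
Thus {\bf (E)} holds with $h(r)=c'r^{-\alpha}$ for some $c'>0$.

For {\bf (C)}, build $L^{t,x}$ and $L^{t,x'}$ from the same process $Z$. If
$|x-x'|\le r\le1$ and $|\xi|\le1/r$, then by \eqref{upper},
\begin{align*}
|\psi_{L-L'}(\xi)|
&\le|\xi|\,|b(t,x)-b(t,x')|+\big|\psi_Z\big((\sigma(t,x)-\sigma(t,x'))^\top\xi\big)\big|\\
&\le C\big(r^{\gamma-1}+r^{-\beta(1-\eta)}\big).
\end{align*}
So {\bf (C)} holds with $\delta=\alpha-\max\{1-\gamma,\beta(1-\eta)\}$, which is
positive by \eqref{balance}. Theorem \ref{general} completes the proof.
\end{proof}

\section{Non-uniqueness below the threshold}

In the example, the $\beta$-stable noise drives the solution out of the origin
along either of two subspaces, and the $\alpha$-stable noise is too slow to
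interfere. The comparison of time scales is the one in the Peano-type example of
\cite{TTW}, with transience playing the role of the outward drift.

Let $\cL$ be the generator of a process $S$ in $\R^n$ with independent
coordinates, each with exponent $|\xi|^\beta$. Put $U(y):=|y|^{-1/2}$.

\begin{lemma}\label{lyapunov}
If $n$ is large enough, depending on $\beta$, then
$\cL U(y)\le-|y|^{-1/2-\beta}$ for all $y\ne0$.
\end{lemma}

\begin{proof}
By scaling, $\cL U(y)=|y|^{-1/2-\beta}\sum_{i=1}^nH(y_i/|y|)$. Here
$H(p)=\frac54p^2-\frac12$ if $\beta=2$, and otherwise
\[
H(p)=c_\beta\int_0^\infty\big[(1+2ps+s^2)^{-1/4}+(1-2ps+s^2)^{-1/4}-2\big]
\frac{\dd s}{s^{1+\beta}}
\]
with $c_\beta>0$. For $|p|\le1$ we have $1\pm2ps+s^2\ge(1-s)^2$, and the bracket is
$O(s^2)$ near zero, uniformly in $p$. Hence $H$ is continuous on $[-1,1]$. Clearly
$H(0)<0$, so $H(p)\le\frac12H(0)+Cp^2$ with $C$ independent of $n$. The sum is
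therefore at most $\frac n2H(0)+C$, which is below $-1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $n$ from Lemma \ref{lyapunov} and $d=3n$. Let $Z=(Z^1,Z^2,S)$ have
independent coordinates, those of $Z^1,Z^2\in\R^n$ being symmetric
$\alpha$-stable. For $x^1,x^2\in\R^n$ put
$\varphi(x^1,x^2):=1\wedge(|x^1|-|x^2|)_+^\eta$, and consider
\begin{equation}\label{example}
\begin{split}
\dd X^1_t&=\dd Z^1_t+\varphi(X^1_{t-},X^2_{t-})\,\dd S_t,\\
\dd X^2_t&=\dd Z^2_t+\varphi(X^2_{t-},X^1_{t-})\,\dd S_t,\qquad
\dd X^3_t=\dd S_t.
\end{split}
\end{equation}
The matrix of this system is bounded, $\eta$-H\"older, and triangular with unit
diagonal. The system is invariant under exchange of the indices $1$ and $2$. It
is therefore enough to find a solution starting from zero and a time $t$ with
\begin{equation}\label{goal}
\PP(|X_t^1|>|X_t^2|)\ge3/4.
\end{equation}

By assumption $\rho:=\beta(1-\eta)>\alpha$. Fix $\lambda\in(1/\rho,1/\alpha)$ and
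put $q:=(\lambda-1/\rho)/2>0$. Let $0<\theta\le t_0\le1/2$, where $t_0$ is chosen
below. Take a weak solution of \eqref{example} starting from $(y_\theta,0,0)$,
where $|y_\theta|=\theta^{1/\rho}$. Such a solution exists by mollification and
Lemma \ref{compact}. Set $Y:=X^1-Z^1$ and $\tau:=\tau_1\wedge\tau_2$, where
\[
\tau_1:=\inf\{t:|Z^1_t|+|Z^2_t|>\tfrac12t^\lambda\},\qquad
\tau_2:=\inf\{t:|Y_t|<(t+\theta)^\lambda\}.
\]
The law of $\tau_1$ does not depend on $\theta$. For each $c>0$, scaling and the
stable tail bound give
\[
\PP\Big(\sup_{t\le2^{-j}}|Z_t^i|>c\,2^{-j\lambda}\Big)\le C2^{-j(1-\alpha\lambda)}.
\]
By the Borel--Cantelli lemma, $\tau_1>0$ almost surely.

We claim that
\begin{equation}\label{gap}
|X_t^1|-|X_t^2|\ge\tfrac12|Y_t|\ge\tfrac12(t+\theta)^\lambda
\qquad\text{for }t<\tau.
\end{equation}
Let $\zeta:=\inf\{t:|X_t^1|<|X_t^2|\}$. The integrand in the equation for $X^2$
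vanishes on $(0,\zeta]$, so $X^2=Z^2$ on $[0,\zeta]$. For $t\le\zeta$ this gives
$|X^1_t|-|X^2_t|\ge|Y_t|-|Z_t^1|-|Z_t^2|$. Hence the inequalities in \eqref{gap}
hold whenever $t\le\zeta$ and $t<\tau$. If $\zeta<\tau$, they would hold at
$\zeta$, whereas $|X_\zeta^1|\le|X_\zeta^2|$ by right continuity. So
$\zeta\ge\tau$, and \eqref{gap} follows.

Choose a smooth non-decreasing function $\Phi$ on $\R_+$ with $\Phi(s)\le s$,
with $\Phi(s)=s$ on $[0,2]$, and constant for large $s$. Then
\[
w(t,y):=\Phi\big((t+\theta)^{\lambda/2}U(y)\big)
\]
extends to a function in $C_b^{1,2}([0,t_0]\times\R^n)$. It lies below
$(t+\theta)^{\lambda/2}U(y)$ everywhere, and agrees with it near every point with
$|y|\ge(t+\theta)^\lambda$.

Let $t<\tau\wedge t_0$, and write $s=t+\theta\le1$ and
$\varphi_t=\varphi(X^1_t,X^2_t)$. By \eqref{gap},
$\varphi_t^\beta\ge\frac14(1\wedge|Y_t|)^{\eta\beta}$. Lemma \ref{lyapunov} gives
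\[
(\partial_tw+\varphi_t^\beta\cL w)(t,Y_t)
\le s^{\lambda/2}|Y_t|^{-1/2}
\Big(\frac\lambda{2s}-\frac{(1\wedge|Y_t|)^{\eta\beta}}{4|Y_t|^\beta}\Big).
\]
The bracket is non-positive if $|Y_t|\le1$ and $|Y_t|^\rho\le s/(2\lambda)$.
Otherwise $|Y_t|\ge cs^{1/\rho}$. In both cases the right side is at most
$Cs^{q-1}$, with $C$ independent of $\theta$ and $t_0$.

Since $\dd Y_t=\varphi_{t-}\dd S_t$ and $S$ is symmetric $\beta$-stable, It\^o's formula yields
\[
\E\,w(\tau\wedge t_0,Y_{\tau\wedge t_0})
\le\theta^q+C\int_0^{t_0}(t+\theta)^{q-1}\dd t\le Ct_0^q.
\]
On the event $\{\tau_2\le\tau_1\wedge t_0\}$ we have $w(\tau_2,Y_{\tau_2})\ge1$.
Therefore
\[
\PP(\tau\le t_0)\le\PP(\tau_1\le t_0)+Ct_0^q.
\]
Fix $t_0$ so small that the right side is at most $1/4$. By \eqref{gap}, for all
$\theta\le t_0$ and $t\le t_0$,
\begin{equation}\label{closed}
\PP\big(|X_t^1|-|X_t^2|\ge\tfrac12t^\lambda\big)\ge3/4.
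\end{equation}
By Lemma \ref{compact}, along a sequence $\theta\downarrow0$ these solutions
converge in law to a solution starting from zero. Choose $t\in(0,t_0]$ at which
the limit is almost surely continuous. The condition on $X_t$ in \eqref{closed}
defines a closed set, so \eqref{closed} also holds for the limit. This proves
\eqref{goal}.
\end{proof}

\end{document}
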